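\documentclass[a4paper,twoside,10pt]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{\delta_K}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\Ih}{\mathcal I_h}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Div}{div}

\title{\normalsize Stability, a priori error estimates, and instability of the SUPG method\\
for time-dependent convection--diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We answer the question whether the streamline upwind Petrov--Galerkin (SUPG) method,
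with stabilization parameters $\dK$ of the size of the local mesh width,
remains stable for arbitrarily small time steps.
It does if neighbouring parameters differ by $\mathcal O(\dK^{3/2})$.
Under this condition we prove diffusion-robust stability
and $L^\infty(L^2)$ error estimates of order $h^{p+1/2}+\tau^2$
for the Crank--Nicolson scheme and its time-continuous limit.
The estimates cover every degree $p$, shape-regular meshes,
and time-dependent, nonsolenoidal velocities,
and do not couple the time step to the mesh.
The main tool is a test function obtained by integrating the solution backwards in time
against an exponential weight that changes from node to node.
In general the answer is negative:
the classical choice $\dK=\alpha h_K$ can be exponentially unstable
on quasi-uniform meshes in one dimension, and can diverge for smooth data.
No exponent smaller than $3/2$ guarantees stability for all degrees.

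\medskip\noindent
\textbf{AMS subject classification}: 65M12; 65M15; 65M60.

\medskip\noindent
\textbf{Keywords}: convection--diffusion equation; SUPG method; small time steps;
weighted test functions; instability.
\end{abstract}

\section{Introduction}

We give a condition on the stabilization parameters under which the SUPG method~\cite{BH}
for time-dependent convection--diffusion problems is stable and convergent,
uniformly in the diffusion coefficient and the time step.
We also show that such a condition cannot be avoided.

\paragraph*{The open problem and earlier work.}
The SUPG method tests the residual on each element $K$ with $v+\dK\, b\cdot\nabla v$,
where $b$ is the velocity.
In the convection-dominated regime one takes $\dK$ proportional to the element size $h_K$.
For evolution problems, the residual contains the time derivative $U'$ of the discrete solution.
The usual energy argument then produces the term
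\begin{equation}\label{bad-term}
\sum_K \dK\,(U',b\cdot\nabla U)_{0,K},
\end{equation}
which has no sign and is as large as the stabilization.
Space--time streamline diffusion methods~\cite{JNP} avoid the difficulty
by adding a time derivative to the test function.
We are concerned with the original method, in which SUPG in space is combined with time stepping.

A single time step is studied in~\cite{BGS}.
Burman~\cite{Burman} obtained stability and convergence for transport problems
with one global parameter $\delta$ by testing with $U+\delta U'$;
diffusion is included in~\cite{BS},
and one-dimensional precursors are~\cite{Dendy,Wahlbin}.
John and Novo~\cite{JN} treated elementwise parameters
under bounds that force $\dK$ to vanish with the time step,
so that the stabilization is lost in the limit.
They derived estimates with $\delta=\mathcal O(h)$
for uniform meshes, a single parameter, and time-independent coefficients.
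To our knowledge, it has remained open whether such estimates hold
for elementwise parameters and general coefficients,
and no example of instability has been given.
Surveys of this and related questions are~\cite{JKN,RS}.

\paragraph*{Weighted and integrated test functions.}
In the work of Dong, Mascotto, and Wang~\cite{DMW} on the wave equation,
bounds in $L^\infty$-type norms in time come from two nonstandard test functions.
One is a projection of the time derivative multiplied by an exponential-type weight;
it goes back to French~\cite{French} and Walkington~\cite{Walkington}, see also~\cite{Gomez}.
The other, due to Baker~\cite{Baker}, integrates the error from $t$
up to the time $\xi$ where its norm is largest.
Our test function resembles both, and we choose $\xi$ as in~\cite{DMW}. In the simplest case, it has the nodal values
\begin{equation}\label{idea}
v(t,x_i)=U(t,x_i)+\int_t^\xi \exp\Big(-\frac{s-t}{\delta_i}\Big)\,U'(s,x_i)\,ds ,
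\end{equation}
where $\delta_i$ is the parameter of an element containing $x_i$.
Thus $v-\delta_i v'=U$ at the nodes.
Up to a small remainder, $v+\dK b\cdot\nabla v$ equals $U+\dK(v'+b\cdot\nabla v)$,
and~\eqref{bad-term} never appears.
Burman's test function is the first order expansion of~\eqref{idea} in $\delta_i$.

\paragraph*{First main contribution.}
We prove stability and error estimates when neighbouring parameters
differ by $\mathcal O(\dK^{3/2})$.
The velocity is any Lipschitz function of space and time,
the mesh need not be quasi-uniform,
and the time step is unrelated to the mesh and to the parameters.
For linear elements, and for pure transport with any degree,
the ratio $\dK/h_K$ need not be small.

\paragraph*{Second main contribution.}
We show that the choice $\dK=\alpha h_K$ can produce solutions growing like $\exp(ct/h)$
for the equation $u'+\partial_xu=0$, on meshes with two alternating element sizes.
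For linear elements and the value $\alpha=1/\sqrt{15}$
proposed for transient problems~\cite{RG,BH},
this happens whenever the ratio of the two sizes exceeds~$3$.
For degree $4$ it happens for every $\alpha>0$ and every ratio other than~$1$.
The same construction shows that the exponent $3/2$ is optimal
among conditions that do not depend on the degree.

\paragraph*{List of the main results.}
\begin{itemize}
\item Proposition~\ref{prop:key} bounds the bilinear form from below on the new test function.
\item Theorem~\ref{thm:stability} gives well-posedness and stability.
\item Theorem~\ref{thm:error} and Corollary~\ref{cor:rates} give error estimates,
including the time-continuous case.
\item Theorem~\ref{thm:instability} and Corollary~\ref{cor:dirichlet} give the counterexamples.
\end{itemize}

\paragraph*{Functional setting and the continuous problem.}
The $L^2$ inner product and norm on a spatial set $K$ are $(\cdot,\cdot)_{0,K}$ and $\Norm{\cdot}_{0,K}$.
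A prime denotes the time derivative.
Let $\Omega$ be a bounded Lipschitz polytope or a flat torus, of dimension at most three,
and let $Q_T:=(0,T)\times\Omega$. We consider
\begin{equation}\label{problem}
u'-\eps\Delta u+b\cdot\nabla u+cu=f\quad\text{in }Q_T,\qquad
u=0\quad\text{on }(0,T)\times\partial\Omega,\qquad u(0)=u_0 .
\end{equation}
The boundary condition is void on the torus.
We assume that $\eps\ge0$ is constant, $b$ and $c$ are Lipschitz on $\overline{Q_T}$,
and $f\in\mathcal C^0([0,T];L^2(\Omega))$.
We fix $\beta>0$ with $|b|\le\beta$.

\paragraph*{Spatial meshes and time grids.}
Consider a conforming, shape-regular mesh of closed simplices $K$ with diameters $h_K\le h$.
Let $V_h$ be the Lagrange finite element space of degree $p\ge1$ with the above boundary condition,
and $\Ih$ its nodal interpolant.
Fix $C_I\ge1$ such that
\begin{equation}\label{inverse}
\Norm{\nabla\phi}_{0,K}\le C_Ih_K^{-1}\Norm{\phi}_{0,K},\qquad
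\Norm{\Delta\phi}_{0,K}\le C_Ih_K^{-1}\Norm{\nabla\phi}_{0,K}
\qquad\forall\phi\in\mathbb P_p(K).
\end{equation}
Set $\tau:=T/N$, $t_n:=n\tau$, and $I_n:=(t_{n-1},t_n)$.
We write $g^n:=g(t_n)$ and define the piecewise constant function $\bar g$ by
\[
\bar g_{|I_n}:=\tfrac12\big(g(t_{n-1}^+)+g(t_n^-)\big).
\]
If $w$ and $z$ are affine on $I_n$, then
\begin{equation}\label{parts}
\int_{I_n}(w'\bar z+\bar w z')\,dt=(wz)(t_n^-)-(wz)(t_{n-1}^+).
\end{equation}
Let $X$ be the space of continuous, piecewise affine functions of time with values in $V_h$.
The discrete streamline and material derivatives are
\[
D:=\bar b\cdot\nabla,\qquad Lw:=w'+D\bar w .
\]

\paragraph*{The fully-discrete SUPG method.}
Given a grid point $\xi=t_m>0$, we denote by $(\cdot,\cdot)_K$ and $\Norm{\cdot}_K$
the inner product and norm of $L^2((0,\xi)\times K)$, and set
\[
\begin{split}
B_\xi(e,v)&:=\sum_K\Big[(Le+\bar c\,\bar e,\ \bar v+\dK D\bar v)_K
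+\eps(\nabla\bar e,\nabla\bar v)_K-\eps\dK(\Delta\bar e,D\bar v)_K\Big],\\
F_\xi(v)&:=\sum_K(\bar f,\ \bar v+\dK D\bar v)_K .
\end{split}
\]
Given $U^0\in V_h$, the method seeks $U\in X$ such that
\begin{equation}\label{method}
B_T(U,v)=F_T(v)\qquad\forall v\in X.
\end{equation}
Here $\bar v$ ranges over all piecewise constant functions with values in $V_h$.
Hence~\eqref{method} is the Crank--Nicolson SUPG scheme,
and it holds separately on each union of time intervals.

\paragraph*{The stabilization parameters.}
Given positive constants $\alpha$ and $\Lambda$, we consider the conditions
\begin{align}
&0<\dK\le\alpha\min\{h_K/\beta,\ h_K^2/\eps\}&&\text{for all }K,\label{A1}\\
&|\dK-\delta_{K'}|\le\Lambda\,\dK^{3/2}&&\text{whenever }K\cap K'\neq\emptyset,\label{A2}\\
&p=1,\quad\text{or}\quad\eps=0,\quad\text{or}\quad\alpha\le(2C_I)^{-2}.\label{A3}
\end{align}
Conditions~\eqref{A1} and~\eqref{A3} are of the usual kind; the new one is~\eqref{A2}.

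\paragraph*{Structure of the paper.}
Section~\ref{sec:apriori} contains the analysis under~\eqref{A1}--\eqref{A3}.
Section~\ref{sec:instability} shows what happens without~\eqref{A2}.
Section~\ref{sec:conclusions} summarizes the results and their limits.

\section{A priori error analysis}\label{sec:apriori}

We construct the test function in Section~\ref{sub:test},
deduce stability in Section~\ref{sub:stability},
and estimate the error in Section~\ref{sub:error}.
Conditions~\eqref{A1}--\eqref{A3} are assumed throughout.

The constants $C$, $h_0$, and $\tau_0$, and those hidden in $\lesssim$,
depend only on $p$, the shape regularity, $\alpha$, $\Lambda$, $\beta$,
and the Lipschitz norms of $b$ and $c$.
The symbol $\lesssim_T$ also allows dependence on $T$.
We take $h\le1$ so small that $\dK\le1$ and $\Lambda\dK^{1/2}\le1/2$.
By~\eqref{inverse} and~\eqref{A1},
\begin{equation}\label{inverse2}
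\dK\Norm{D\phi}_{0,K}\le C_I\alpha\Norm{\phi}_{0,K},\qquad
\eps\dK\Norm{\nabla\phi}_{0,K}^2\le C_I^2\alpha\Norm{\phi}_{0,K}^2
\qquad\forall\phi\in\mathbb P_p(K).
\end{equation}

\subsection{An exponentially weighted, integrated test function}\label{sub:test}

Fix $\xi=t_m>0$ and
\begin{equation}\label{theta}
\vartheta:=\big(1+C_I^2\alpha+C_I^2\alpha^2\big)^{-1}.
\end{equation}
Let $e$ be continuous and piecewise affine in time, with values in a Hilbert space $\mathcal H$.
For $\delta>0$, let $w=A_\delta e$ be the continuous, piecewise affine function with
\begin{equation}\label{filter}
\bar w-\delta w'=\bar e\quad\text{on }(0,\xi),\qquad w^m=\vartheta e^m .
\end{equation}
Equivalently,
\begin{equation}\label{recursion}
w^{n-1}=r\,w^n+\frac{1-r}2\,(e^{n-1}+e^n),\qquad r:=\frac{2\delta-\tau}{2\delta+\tau}\in(-1,1).
\end{equation}
For $\vartheta=1$ and $\tau\to0$ this gives~\eqref{idea}.
The factor $\vartheta$ serves to admit large $\alpha$.

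\begin{lemma}\label{lem:filter}
Let $\Norm{\cdot}$ be the norm of $L^2(0,\xi;\mathcal H)$,
and $\Norm{z}_\tau^2:=\tau\sum_{n=0}^m\Norm{z^n}_{\mathcal H}^2$.
Every continuous, piecewise affine $z$ satisfies $\Norm{\bar z}\le\Norm z_\tau$ and
\begin{equation}\label{filter-identity}
\Norm{\bar z}^2+\delta^2\Norm{z'}^2+\delta\Norm{z^0}_{\mathcal H}^2
=\Norm{\bar z-\delta z'}^2+\delta\Norm{z^m}_{\mathcal H}^2 .
\end{equation}
Moreover, for all $\delta>0$,
\begin{equation}\label{filter-nodal}
\Norm{A_\delta e}_\tau\le2\Norm e_\tau+3\xi^{1/2}\Norm{e^m}_{\mathcal H}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from convexity.
For~\eqref{filter-identity}, expand the square and use~\eqref{parts}.
Solving~\eqref{recursion} gives
\[
w^n=\sum_{j=n}^{m-1}k_{j-n}\,e^j+a_ne^m,\qquad
k_0=\frac{1-r}2,\qquad k_j=\frac{1-r^2}2\,r^{j-1}\quad(j\ge1),
\]
with $|a_n|\le2$.
We have $\sum_j|k_j|\le(1-r)/2+(1+|r|)/2\le2$ and $(m+1)\tau\le2\xi$.
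Young's convolution inequality yields~\eqref{filter-nodal}.
\end{proof}

For each Lagrange node $x_i$, let $\delta_i$ be the parameter of one element containing $x_i$.
Given $e\in X$, we define the $V_h$-valued test function $v$ on $[0,\xi]$ by
\begin{equation}\label{test}
v(\cdot,x_i):=A_{\delta_i}\,e(\cdot,x_i).
\end{equation}
On an element $K$ we split it as
\begin{equation}\label{split}
v_{|K}=w+z,\qquad w:=A_{\dK}(e_{|K}).
\end{equation}
Both $w$ and $z$ take values in $\mathbb P_p(K)$; their dependence on $K$ is understood.
We write $\Norm{\cdot}_{\tau,K}$ for $\Norm{\cdot}_\tau$ with $\mathcal H=L^2(K)$, and set
\[
M_K^2:=\Norm e_{\tau,K}^2+(\xi+\dK)\Norm{e^m}_{0,K}^2 .
\]
Condition~\eqref{A2} enters the analysis only through the next two lemmas.

\begin{lemma}\label{lem:split}
The functions in~\eqref{split} satisfy $z^m=0$ and
\begin{align}
\dK\Norm{w'}_K+\dK^{1/2}\Norm{w^0}_{0,K}+\Norm w_{\tau,K}+\Norm z_{\tau,K}&\lesssim M_K,\label{bound-w}\\
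\Norm{\bar z}_K+\dK\Norm{z'}_K+\dK^{1/2}\Norm{z^0}_{0,K}&\lesssim\dK^{1/2}M_K .\label{bound-z}
\end{align}
\end{lemma}
\begin{proof}
We have $v^m=w^m=\vartheta e^m$, so $z^m=0$.
The bounds on $w$ follow from Lemma~\ref{lem:filter}.
On $\mathbb P_p(K)$, the quantity $\Norm\phi_{0,K}^2$ is equivalent to $|K|\sum_{x_i\in K}\phi(x_i)^2$.
Applying~\eqref{filter-nodal} at each node thus gives $\Norm v_{\tau,K}\lesssim M_K$,
which completes~\eqref{bound-w}.

At a node $x_i\in K$, subtracting the equations for $v$ and $w$ gives
\[
\bar z-\delta_iz'=(\delta_i-\dK)\,w'.
\]
By~\eqref{A2}, $|\delta_i-\dK|\le\Lambda\dK^{3/2}\le\dK/2$.
We apply~\eqref{filter-identity} with $\delta=\delta_i$ and sum over the nodes.
The left-hand side of~\eqref{bound-z} is then at most $C\dK^{3/2}\Norm{w'}_K$,
and~\eqref{bound-w} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:skew}
For all $\phi\in V_h$ and $t\in[0,T]$,
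\[
\Big|\sum_K\dK\,(\phi,b(t)\cdot\nabla\phi)_{0,K}\Big|\lesssim h^{1/2}\Norm\phi_{0,\Omega}^2 .
\]
By linearity, the same holds with $\bar b$ in place of $b$.
\end{lemma}
\begin{proof}
We integrate by parts on each element.
The volume terms are bounded by $C\dK\Norm\phi_{0,K}^2$, and boundary faces do not contribute.
By~\eqref{A2} and the discrete trace inequality,
a face $F=K\cap K'$ contributes at most
\[
\tfrac12\beta\,|\dK-\delta_{K'}|\,\Norm\phi_{0,F}^2\lesssim\dK^{3/2}h_K^{-1}\Norm\phi_{0,K}^2 .
\]
It remains to use $\dK\lesssim h_K$.
\end{proof}

\subsection{Stability estimates}\label{sub:stability}

We measure test functions by
\[
\Norm v_*^2:=\sum_K\Big(\Norm v_{\tau,K}^2+\dK\Norm{Lv}_K^2+\eps\Norm{\nabla\bar v}_K^2
+\dK\Norm{v^0}_{0,K}^2+\Norm{v^m}_{0,K}^2\Big).
\]
With $w$ as in~\eqref{split}, we also introduce
\[
S_K^2:=\dK\Norm{Lw}_K^2+\eps\Norm{\nabla\bar w}_K^2,\qquad
S^2:=\sum_KS_K^2,\qquad
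E:=\max_{0\le n\le m}\Norm{e^n}_{0,\Omega}.
\]

\begin{proposition}\label{prop:key}
Let $e\in X$ and let $v$ be given by~\eqref{test}. Then
\begin{align}
B_\xi(e,v)&\ge\frac\vartheta2\Norm{e^m}_{0,\Omega}^2+\frac14S^2
-\frac12\Norm{e^0}_{0,\Omega}^2-C(\xi+h^{1/2})E^2,\label{key-a}\\
\eps\sum_K\Norm{\nabla\bar e}_K^2&\lesssim S^2,\qquad\qquad
\Norm v_*^2\lesssim S^2+(1+\xi)E^2 .\label{key-b}
\end{align}
\end{proposition}
\begin{proof}
We shall use that
\begin{equation}\label{sum-M}
\sum_KM_K^2\lesssim(\xi+h)E^2 .
\end{equation}

\noindent\textbf{Proving~\eqref{key-b}.}
We have $\bar e=\bar w-\dK w'$ and $w'=Lw-D\bar w$.
Hence~\eqref{inverse} and~\eqref{A1} give
\begin{equation}\label{grad-e}
\begin{split}
\eps^{1/2}\Norm{\nabla\bar e}_K
&\le\eps^{1/2}\Norm{\nabla\bar w}_K
+C_I\eps^{1/2}\frac{\dK}{h_K}\big(\Norm{Lw}_K+\beta\Norm{\nabla\bar w}_K\big)\\
&\le(1+C_I\alpha+C_I\alpha^{1/2})\,S_K .
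\end{split}
\end{equation}
This is the first bound.
From~\eqref{inverse2} and~\eqref{bound-z} we get
\begin{equation}\label{z-energy}
\dK^{1/2}\Norm{Lz}_K+\eps^{1/2}\Norm{\nabla\bar z}_K\lesssim M_K .
\end{equation}
The second bound follows from~\eqref{z-energy}, Lemma~\ref{lem:split}, and~\eqref{sum-M}.

\medskip\noindent\textbf{Rewriting the test function.}
On $K$, define
\[
y:=w-e+\dK Dw,\qquad\zeta:=z+\dK Dz .
\]
These functions are affine on each $I_n$; they may jump at $t_n$, because $\bar b$ does.
Using $\bar w-\bar e=\dK w'$, we find
\[
\bar y=\dK Lw,\qquad y'=w'-e'+D(\bar w-\bar e)=Lw-Le .
\]
Therefore
\begin{equation}\label{structure}
\bar v+\dK D\bar v=\bar e+\bar y+\bar\zeta,\qquad Le=Lw-y'.
\end{equation}

\medskip\noindent\textbf{Estimates on the transport terms.}
Integration by parts in space and time gives
\begin{equation}\label{T1}
\sum_K(Le,\bar e)_K\ge\frac12\Norm{e^m}_{0,\Omega}^2-\frac12\Norm{e^0}_{0,\Omega}^2-C\xi E^2 .
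\end{equation}
Set $\Psi:=\frac12\Norm y_{0,K}^2+(y,\zeta)_{0,K}$.
By~\eqref{structure} and~\eqref{parts},
\begin{equation}\label{main-identity}
(Le,\bar y+\bar\zeta)_K=\dK\Norm{Lw}_K^2+(Lw,\bar\zeta+\dK\zeta')_K
-\sum_{n=1}^m\big(\Psi(t_n^-)-\Psi(t_{n-1}^+)\big),
\end{equation}
where $\zeta'$ is taken interval by interval.
From~\eqref{inverse2} and~\eqref{bound-z},
\[
\Norm{\bar\zeta}_K+\dK\Norm{\zeta'}_K\lesssim\dK^{1/2}M_K,\qquad
\Norm{\zeta(0^+)}_{0,K}\lesssim M_K .
\]
So the second term in~\eqref{main-identity} is at most $CS_KM_K$ in modulus, and
\[
\Psi(0^+)\ge-\tfrac12\Norm{\zeta(0^+)}_{0,K}^2\ge-CM_K^2 .
\]
At an interior time node, $\bar b$ jumps by $\mathcal O(\tau)$.
Since $\dK\lesssim h_K$, the inverse inequality gives
\[
|\Psi(t_n^+)-\Psi(t_n^-)|\lesssim\tau\big(\Norm{e^n}_{0,K}^2+\Norm{w^n}_{0,K}^2+\Norm{z^n}_{0,K}^2\big).
\]
By~\eqref{bound-w}, these jumps add up to at most $CM_K^2$.
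At the final time we have $\zeta=0$ and $y=(\vartheta-1)e^m+\vartheta\dK De^m$.
Altogether,
\begin{equation}\label{T2}
(Le,\bar y+\bar\zeta)_K\ge\dK\Norm{Lw}_K^2
-\frac12\Norm{(\vartheta-1)e^m+\vartheta\dK De^m}_{0,K}^2-C(S_K+M_K)M_K .
\end{equation}

\medskip\noindent\textbf{Estimates on the reaction and diffusion terms.}
The reaction term on $K$ is at most $C\Norm{\bar e}_K\Norm{\bar v}_K\lesssim M_K^2$ in modulus.
Using~\eqref{filter}, \eqref{parts}, and~\eqref{inverse2}, we get
\begin{equation}\label{T3}
\eps(\nabla\bar e,\nabla\bar w)_K
\ge\eps\Norm{\nabla\bar w}_K^2-\frac{\eps\dK}2\Norm{\nabla w^m}_{0,K}^2
\ge\eps\Norm{\nabla\bar w}_K^2-\frac{\vartheta^2}2C_I^2\alpha\Norm{e^m}_{0,K}^2 .
\end{equation}
The term containing $\Delta\bar e$ vanishes if $p=1$ or $\eps=0$.
Otherwise, \eqref{grad-e} and~\eqref{A3} give
\begin{equation}\label{T4}
\eps\dK|(\Delta\bar e,D\bar w)_K|
\le C_I\alpha\,\eps\Norm{\nabla\bar e}_K\Norm{\nabla\bar w}_K
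\le\tfrac14\big(1+\tfrac14+\tfrac12\big)S_K^2\le\tfrac12S_K^2 .
\end{equation}
The two diffusion terms with $z$ in place of $w$ are at most
$C\eps\Norm{\nabla\bar e}_K\Norm{\nabla\bar z}_K\lesssim S_KM_K$ in modulus,
by~\eqref{grad-e} and~\eqref{z-energy}.

\medskip\noindent\textbf{Proving~\eqref{key-a}.}
We sum over the elements.
By~\eqref{inverse2} and Lemma~\ref{lem:skew},
the terms containing $e^m$ in~\eqref{T1}, \eqref{T2}, and~\eqref{T3} add up to at least
\[
\frac12\Big(1-(1-\vartheta)^2-\vartheta^2C_I^2\alpha^2-\vartheta^2C_I^2\alpha-Ch^{1/2}\Big)
\Norm{e^m}_{0,\Omega}^2
\overset{\eqref{theta}}=\frac12\big(\vartheta-Ch^{1/2}\big)\Norm{e^m}_{0,\Omega}^2 .
\]
The other terms add up to at least
\[
\frac12S^2-\frac12\Norm{e^0}_{0,\Omega}^2-C\xi E^2-C\sum_K(S_K+M_K)M_K .
\]
Young's inequality and~\eqref{sum-M} complete the proof.
\end{proof}

Nothing above depends on the initial time being $0$.
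We may therefore use $B_\xi$, $\Norm\cdot_*$, and Proposition~\ref{prop:key}
on any interval $(t_k,t_m)$, with $v^k$ and $e^k$ in place of $v^0$ and $e^0$.

\begin{lemma}\label{lem:abstract}
There exist $h_0,\tau_0>0$ such that the following holds for $h\le h_0$ and $\tau\le\tau_0$.
Let $e\in X$ and $G\ge0$ satisfy $|B_\xi(e,v)|\le G\Norm v_*$
for all $v\in X$ and on all intervals $(t_k,t_m)$. Then
\[
\max_{0\le n\le N}\Norm{e^n}_{0,\Omega}^2+\eps\Norm{\nabla\bar e}_{L^2(Q_T)}^2
\lesssim_T\Norm{e^0}_{0,\Omega}^2+G^2 .
\]
\end{lemma}
\begin{proof}
Choose $h_0$ and $\tau_0\le1$ with $C(\tau_0+h_0^{1/2})\le\vartheta/4$,
where $C$ is the constant in~\eqref{key-a}.
Consider a block of consecutive steps that starts at $t_k$ and has length at most $\tau_0$.
Let $\xi$ be a node of the block where $\Norm e_{0,\Omega}$ takes its largest value $E$.
If $\xi>t_k$, Proposition~\ref{prop:key} on $(t_k,\xi)$ gives
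\[
\frac\vartheta4E^2+\frac14S^2\le\frac12\Norm{e^k}_{0,\Omega}^2+CG\,(S+E).
\]
Thus $E\lesssim\Norm{e^k}_{0,\Omega}+G$, which is also true if $\xi=t_k$.
At most $2T/\tau_0+1$ blocks cover $[0,T]$, and the bound on the maximum follows.
We then apply Proposition~\ref{prop:key} on $(0,T)$.
As $E$ is now controlled, \eqref{key-a} bounds $S$, and~\eqref{key-b} bounds the gradient.
\end{proof}

\begin{theorem}\label{thm:stability}
Assume~\eqref{A1}--\eqref{A3}, $h\le h_0$, and $\tau\le\tau_0$.
Then method~\eqref{method} has a unique solution, and
\begin{equation}\label{stability}
\max_{0\le n\le N}\Norm{U^n}_{0,\Omega}^2+\eps\Norm{\nabla\bar U}_{L^2(Q_T)}^2
\lesssim_T\Norm{U^0}_{0,\Omega}^2+\Norm{\bar f}_{L^2(Q_T)}^2 .
\end{equation}
\end{theorem}
\begin{proof}
By~\eqref{inverse2}, $|F_\xi(v)|\lesssim\Norm{\bar f}_{L^2(Q_T)}\Norm v_*$.
Lemma~\ref{lem:abstract} then shows that every solution satisfies~\eqref{stability}.
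In particular, the square linear system for $U^1,\dots,U^N$ is injective, hence invertible.
\end{proof}

\subsection{Error estimates}\label{sub:error}

The norm $\Norm\cdot_*$ controls $\dK^{1/2}Lv$ but not $\dK^{1/2}D\bar v$.
To avoid losing half an order, we integrate two consistency terms by parts in time.

\begin{theorem}\label{thm:error}
Under the assumptions of Theorem~\ref{thm:stability},
let $u\in H^1(0,T;H^{p+1}(\Omega))\cap H^3(0,T;L^2(\Omega))$ solve~\eqref{problem},
and let $U^0=\Ih u_0$. Then
\begin{equation}\label{error}
\begin{split}
&\max_{0\le n\le N}\Norm{u^n-U^n}_{0,\Omega}^2+\eps\Norm{\nabla(\bar u-\bar U)}_{L^2(Q_T)}^2\\
&\qquad\lesssim_T\sum_K\frac{h_K^{2p+2}}{\dK}\Norm u_{H^1(0,T;H^{p+1}(K))}^2
+\tau^4\Big(\Norm{u'''}_{L^2(Q_T)}^2+\Norm{u'}_{L^2(0,T;H^1(\Omega))}^2\Big).
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Denote the right-hand side of~\eqref{error} by $G^2$.
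Let $J$ be piecewise affine interpolation in time, and set
\[
e:=U-J\Ih u,\qquad\eta:=J(u-\Ih u).
\]
Averaging~\eqref{problem} over the endpoints of each $I_n$, we obtain
\begin{equation}\label{error-equation}
B_\xi(e,v)=B_\xi(\eta,v)-\sum_K(\omega,\bar v+\dK D\bar v)_K,
\end{equation}
where
\[
\omega_{|I_n}:=(Ju)'-\overline{u'}
-\tfrac14\big[(b^n-b^{n-1})\cdot\nabla+(c^n-c^{n-1})\big](u^n-u^{n-1}).
\]
We bound~\eqref{error-equation} by $G\Norm v_*$, up to a constant depending on $T$.
We work on $(0,\xi)$; the argument on $(t_k,\xi)$ is identical.

The error formula for the trapezoidal rule gives $\Norm\omega_{L^2(Q_T)}\lesssim G$.
With~\eqref{inverse2}, this settles the last term in~\eqref{error-equation}.
Next, set $a_K:=h_K^{p+1}\Norm u_{H^1(0,T;H^{p+1}(K))}$. Interpolation estimates give
\[
\max_n\big(\Norm{\eta^n}_{0,K}+h_K\Norm{\nabla\eta^n}_{0,K}+h_K^2\Norm{\Delta\eta^n}_{0,K}\big)
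+\Norm{\eta'}_K+h_K\Norm{\nabla\eta'}_K\lesssim_Ta_K .
\]
By~\eqref{A1}, each of $1$, $\dK^{1/2}/h_K$, and $\eps^{1/2}/h_K$ is at most $C\dK^{-1/2}$.

\medskip\noindent\textbf{The Galerkin transport term.}
Integration by parts in space and time yields
\[
\sum_K(L\eta,\bar v)_K=(\eta^m,v^m)_{0,\Omega}-(\eta^0,v^0)_{0,\Omega}
-\sum_K\big(\bar\eta,\ Lv+(\Div\bar b)\,\bar v\big)_K .
\]
Its modulus is $\lesssim_T(\sum_Ka_K^2/\dK)^{1/2}\Norm v_*\le G\Norm v_*$.

\medskip\noindent\textbf{The stabilized transport term.}
Since $D\bar v=Lv-v'$, we have
\[
\dK(L\eta,D\bar v)_K=(\eta',\dK D\bar v)_K+\dK(D\bar\eta,Lv)_K-\dK(D\bar\eta,v')_K .
\]
The first two terms are $\lesssim_T a_K\Norm{\bar v}_K+a_K\Norm{Lv}_K$ in modulus.
For the third, let $g_n$ be the value of $\dK D\bar\eta$ on $I_n$. Summation by parts gives
\[
\dK(D\bar\eta,v')_K=(g_m,v^m)_{0,K}-(g_1,v^0)_{0,K}-\sum_{n=1}^{m-1}(g_{n+1}-g_n,v^n)_{0,K}.
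\]
Since $b$ is Lipschitz in time and $\dK\lesssim h_K$,
\[
\max_n\Norm{g_n}_{0,K}^2+\tau^{-1}\sum_{n=1}^{m-1}\Norm{g_{n+1}-g_n}_{0,K}^2\lesssim_Ta_K^2 .
\]
The third term is therefore
$\lesssim_Ta_K(\Norm{v^m}_{0,K}+\Norm{v^0}_{0,K}+\Norm v_{\tau,K})$ in modulus.
Summed over $K$, all three terms are $\lesssim_TG\Norm v_*$.

\medskip\noindent\textbf{Conclusion.}
By~\eqref{inverse2} and~\eqref{A1}, the reaction and diffusion terms on $K$ are
\[
\lesssim_Ta_K\Norm{\bar v}_K+\eps h_K^{-1}a_K\Norm{\nabla\bar v}_K ,
\]
and their sum is again $\lesssim_TG\Norm v_*$.
As $e^0=0$, Lemma~\ref{lem:abstract} gives the required bound for $e$.
The same bound holds for $\eta$, and $Ju-U=\eta-e$.
\end{proof}

\begin{corollary}\label{cor:rates}
Under the assumptions of Theorem~\ref{thm:error},
let $\dK$ be comparable to $\min\{h_K,h_K^2/\eps\}$. Then
\[
\max_{0\le n\le N}\Norm{u^n-U^n}_{0,\Omega}\le C_u\big((h+\eps)^{1/2}h^p+\tau^2\big),
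\]
where $C_u$ depends on $\eps$ only through the norms of $u$ in~\eqref{error}.
Estimates~\eqref{stability} and~\eqref{error} also hold for the time-continuous SUPG method,
with $\tau=0$ and the maximum taken over $[0,T]$.
\end{corollary}
\begin{proof}
The first claim follows from $h_K^2/\dK\lesssim h_K+\eps$.
After reducing $h_0$ if necessary, Lemma~\ref{lem:skew} shows that the mass form
$\sum_K(\phi,\psi+\dK b(t)\cdot\nabla\psi)_{0,K}$ is uniformly positive definite.
The time-continuous method is thus a linear system of ordinary differential equations
with Lipschitz coefficients and continuous forcing.
On a fixed mesh, the solutions of~\eqref{method} converge uniformly to its solution as $\tau\to0$.
The constants do not depend on $\tau$, so the estimates pass to the limit.
\end{proof}

\begin{remark}\label{rem:parameters}
Condition~\eqref{A2} holds in the following cases, where $x_K$ is the barycentre of $K$.
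\begin{itemize}
\item The mesh is quasi-uniform and $\dK=h\,g(x_K)$,
with $g$ a fixed positive function in $\mathcal C^{0,1/2}(\overline\Omega)$.
\item We have $\dK=g(x_K)^2$ comparable to $h_K$, with $g\ge0$ uniformly Lipschitz.
This allows graded meshes with unbounded ratio between the largest and smallest elements.
\item The mesh is arbitrary, $\widehat\delta_K\le1/4$ satisfies~\eqref{A1}, and
\[
\dK^{-1/2}:=\max_{K'}\big(\widehat\delta_{K'}^{-1/2}-\operatorname{dist}(K,K')\big),
\]
where the distance counts steps between intersecting elements.
Then $\dK\le\widehat\delta_K$, and neighbouring values of $\dK^{-1/2}$ differ by at most one.
This gives~\eqref{A2} with $\Lambda=6$.
\end{itemize}
\end{remark}

\section{Instability for rapidly varying parameters}\label{sec:instability}

We reduce a model problem to a small eigenvalue problem in Section~\ref{sub:model},
expand one of its eigenvalues in Section~\ref{sub:eigenvalue},
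and deduce instability in Section~\ref{sub:growth}.
In this section, $C$ and the constants hidden in $\lesssim$ depend on $p$
and on the parameters of the example, but not on the mesh size or the time step.

\subsection{A model problem}\label{sub:model}

Take $\Omega=\mathbb R/\mathbb Z$, $b=1$, and $\eps=c=f=0$.
Fix $\ell_1>\ell_2>0$ with $\ell_1+\ell_2=1$.
For $1/H\in\mathbb N$, consider the mesh whose elements have lengths $\ell_1H$ and $\ell_2H$ alternately.
Their parameters are $d_1H$ and $d_2H$, with $d_1,d_2>0$.

We rescale the period of the mesh to one,
and let $d$ be the periodic piecewise constant function with values $d_1$ and $d_2$.
For real $\theta$, let $W_\theta$ consist of the continuous, complex-valued piecewise polynomials
of degree $p$ with $\phi(x+1)=\ee^{\ii\theta}\phi(x)$.
A star denotes complex conjugation.
We seek $\lambda\in\mathbb C$ and $\phi\in W_\theta$, with $\phi(0)=1$, such that
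\begin{equation}\label{bloch}
\int_0^1R\,(\psi+d\,\partial_x\psi)^*\,dx=0\quad\forall\psi\in W_\theta,
\qquad R:=\lambda\phi+\partial_x\phi .
\end{equation}
This is equivalent to testing on $\mathbb R$ with each nodal basis function.
Hence, if $\theta\in2\pi H\mathbb Z$ and $\tau\lambda\neq2H$, then
\begin{equation}\label{mode}
U^n(x):=\Gamma^n\phi(x/H),\qquad
\Gamma:=\frac{1+\tau\mu/2}{1-\tau\mu/2},\qquad\mu:=\frac\lambda H,
\end{equation}
is a complex solution of~\eqref{method}.

\subsection{The eigenvalue associated with long waves}\label{sub:eigenvalue}

\begin{lemma}\label{lem:branch}
For small $\theta$, problem~\eqref{bloch} has a unique solution $(\lambda,\phi)$ near $(0,1)$.
It is real-analytic in $(\theta,d_1,d_2)$.
Locally uniformly in $d_1$ and $d_2$,
\begin{equation}\label{branch}
\lambda=-\ii\theta+\mathcal O(\theta^{p+1}),\qquad
\phi=\ee^{\ii\theta x}+\mathcal O(\theta^{p+1}),\qquad R=\mathcal O(\theta^{p+1}).
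\end{equation}
The second estimate holds in $\mathcal C^p$ on both elements of $[0,1]$.
If $d_1=d_2$, then $\Real\lambda=\mathcal O(\theta^{2p+2})$.
\end{lemma}
\begin{proof}
In terms of $\lambda$ and the nodal values of $\phi$ in $(0,1)$,
problem~\eqref{bloch} is a square analytic system.
For $\theta=0$ it is solved by $(0,1)$.
An element $(\dot\lambda,\dot\phi)$ of the kernel of its linearization satisfies $\dot\phi(0)=0$ and
\[
\int_0^1(\dot\lambda+\partial_x\dot\phi)(\psi+d\,\partial_x\psi)^*\,dx=0\qquad\forall\psi\in W_0 .
\]
Taking $\psi=1$ gives $\dot\lambda=0$.
Taking $\psi=\dot\phi$ and the real part then gives $\dot\phi=0$.
So the implicit function theorem applies.
The number $-\ii\theta$ and the interpolant of $\ee^{\ii\theta x}$
solve the system up to $\mathcal O(\theta^{p+1})$, which implies~\eqref{branch}.

Since $|\phi|$ is periodic,
\begin{equation}\label{real-part}
\Real\int_0^1R\,\phi^*\,dx=\Real\lambda\int_0^1|\phi|^2\,dx .
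\end{equation}
If $d$ is constant, then $\phi+d\,\partial_x\phi=(1-d\lambda)\phi+dR$,
and~\eqref{bloch} with $\psi=\phi$ gives
\[
(1-d\lambda^*)\int_0^1R\,\phi^*\,dx=-d\int_0^1|R|^2\,dx=\mathcal O(\theta^{2p+2}).
\]
The last claim follows from~\eqref{real-part}.
\end{proof}

For high degrees, a constant parameter thus acts very weakly on long waves.
A difference between $d_1$ and $d_2$ acts at a lower order, and with either sign.

\begin{proposition}\label{prop:even}
Let $p$ be even and $d_1/\ell_1\le d_2/\ell_2$. Then
\begin{equation}\label{even}
\Real\lambda=(-1)^{p/2}(d_1-d_2)\,\rho\,\theta^{p+2}+\mathcal O(\theta^{p+3}),
\end{equation}
where $\rho$ is positive and depends continuously on $d_1$ and $d_2$.
\end{proposition}
\begin{proof}
\textbf{Proving the expansion.}
By~\eqref{branch}, on $[0,1]$ we can write
\[
R=-(\ii\theta)^{p+1}r+\mathcal O(\theta^{p+2}),
\]
where $r$ is a piecewise polynomial of degree $p$.
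On each element $\partial_x^pR=\lambda\,\partial_x^p\phi$, so $\partial_x^pr=1$.
Dividing~\eqref{bloch} by $\theta^{p+1}$ and letting $\theta\to0$ gives
\begin{equation}\label{cell}
\int_0^1r\,(\psi+d\,\partial_x\psi)\,dx=0\qquad\forall\psi\in W_0 .
\end{equation}
In particular $\int_0^1r=0$.
Setting $\rho:=\int_0^{\ell_1}r$, we thus have $\int_0^1d\,r=(d_1-d_2)\rho$.
We take $\psi=\phi$ in~\eqref{bloch},
and use~\eqref{real-part} and $\partial_x\phi=\ii\theta+\mathcal O(\theta^2)$:
\[
\Real\lambda\int_0^1|\phi|^2\,dx=-\Real\int_0^1d\,R\,\partial_x\phi^*\,dx
=\Real\big(\ii^p\rho\big)(d_1-d_2)\,\theta^{p+2}+\mathcal O(\theta^{p+3}).
\]
It remains to compute $\rho$.

\medskip\noindent\textbf{Computing $\rho$.}
Let $Z$ be the periodic primitive of $r$ for which $Z-d\,\partial_xZ$ has zero mean.
By~\eqref{cell}, $Z-d\,\partial_xZ$ is orthogonal to $\partial_xW_0$,
the space of piecewise polynomials of degree $p-1$ with zero mean.
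It is therefore orthogonal to $\mathbb P_{p-1}$ on each element.

Map element $j$ to $s\in[-1,1]$ and set $\sigma_j:=2d_j/\ell_j$.
Let $P_p$ be the Legendre polynomial of degree $p$, and define
\[
Q:=\sum_{k=0}^p(-\sigma_j)^kP_p^{(k)},\qquad\text{so that}\qquad Q+\sigma_j\partial_sQ=P_p .
\]
Since $Q-P_p\in\mathbb P_{p-1}$, orthogonality gives
\[
\sigma_j\big[ZQ\big]_{-1}^1=\int_{-1}^1\big(ZP_p-(Z-\sigma_j\partial_sZ)\,Q\big)\,ds
=\sigma_j\int_{-1}^1\partial_sZ\,P_p\,ds .
\]
Because $\partial_x^pr=1$, the last integral equals $c_p\ell_j^{p+1}$, with $c_p>0$ depending only on $p$.

Let $\mathcal E_j$ and $\mathcal F_j$ be the sums of $\sigma_j^kP_p^{(k)}(1)$
over even and odd $k\le p$, respectively.
All summands are positive, and $\sigma_1\le\sigma_2$ implies $\mathcal F_1\le\mathcal F_2$.
As $p$ is even, $Q(\pm1)=\mathcal E_j\mp\mathcal F_j$.
With $\rho=Z(\ell_1)-Z(0)$ and $\Sigma:=Z(\ell_1)+Z(0)$, the two elements give
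\[
\mathcal E_1\rho-\mathcal F_1\Sigma=c_p\ell_1^{p+1},\qquad
-\mathcal E_2\rho-\mathcal F_2\Sigma=c_p\ell_2^{p+1}.
\]
Eliminating $\Sigma$ and recalling that $\ell_1>\ell_2$, we conclude that
\[
\rho=c_p\,\frac{\ell_1^{p+1}\mathcal F_2-\ell_2^{p+1}\mathcal F_1}
{\mathcal E_1\mathcal F_2+\mathcal E_2\mathcal F_1}>0 .\qedhere
\]
\end{proof}

For linear elements we use the characteristic equation directly.

\begin{proposition}\label{prop:linear}
Let $p=1$ and $d_j=\alpha\ell_j$, with $\alpha>0$. Then
\begin{equation}\label{linear}
\Real\lambda=\frac{(\ell_1-\ell_2)^2-6\alpha^2(\ell_1^2+\ell_2^2)}{288\,\alpha}\,\theta^4
+\mathcal O(\theta^6).
\end{equation}
\end{proposition}
\begin{proof}
Consider a node $x_i$ with an element of type $j$ on its left and one of type $k$ on its right.
The equation at that node is
$\mathsf A_j\phi(x_{i-1})+(\mathsf B_j+\mathsf C_k)\phi(x_i)+\mathsf D_k\phi(x_{i+1})=0$, where
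\[
\begin{aligned}
\mathsf A_j&=-\big(\tfrac12+\alpha\big)+\lambda\ell_j\big(\tfrac16+\tfrac\alpha2\big),&\qquad
\mathsf B_j&=\big(\tfrac12+\alpha\big)+\lambda\ell_j\big(\tfrac13+\tfrac\alpha2\big),\\
\mathsf C_j&=-\big(\tfrac12-\alpha\big)+\lambda\ell_j\big(\tfrac13-\tfrac\alpha2\big),&
\mathsf D_j&=\big(\tfrac12-\alpha\big)+\lambda\ell_j\big(\tfrac16-\tfrac\alpha2\big).
\end{aligned}
\]
The two equations in one period have a nonzero solution if and only if
\[
(\mathsf B_1+\mathsf C_2)(\mathsf B_2+\mathsf C_1)
-(\mathsf A_1+\ee^{\ii\theta}\mathsf D_2)(\ee^{-\ii\theta}\mathsf A_2+\mathsf D_1)=0 .
\]
Set $y:=\ii\tan(\theta/2)$, so that $\ee^{\ii\theta}=(1+y)/(1-y)$.
After multiplication by $1-y^2$, the equation reads
\[
\begin{split}
4\alpha y-(1+4\alpha^2)y^2
&+\Big[2\alpha-\Big(\frac13+2\alpha^2\Big)y-\frac\alpha3y^2\Big]\lambda\\
&+\Big[\frac{1-y^2}{12}+\ell_1\ell_2\Big(\frac{2\alpha}3y-\Big(\frac19+\alpha^2\Big)y^2\Big)\Big]\lambda^2=0 .
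\end{split}
\]
The root that vanishes at $y=0$ is simple.
It is thus a power series $\sum_{j\ge1}k_jy^j$ with real coefficients.
Comparing powers of $y$ gives $k_1=-2$, $k_2=0$, $k_3=-(1+4\ell_1\ell_2)/3$, and
\[
2\alpha k_4=\Big(\frac23+2\alpha^2\Big)k_3+\frac13+4\ell_1\ell_2\Big(\frac19+\alpha^2\Big)
=\frac{(\ell_1-\ell_2)^2-6\alpha^2(\ell_1^2+\ell_2^2)}9 .
\]
Only even powers of $y$ contribute to $\Real\lambda$, and $y^4=\theta^4/16+\mathcal O(\theta^6)$.
\end{proof}

\subsection{Exponential growth and divergence}\label{sub:growth}

\begin{theorem}\label{thm:instability}
In the setting of Section~\ref{sub:model}, assume one of the following:
\begin{itemize}
\item[(i)] $p=1$ and $\dK=\alpha h_K$, with $\alpha>0$ and
$6\alpha^2(\ell_1^2+\ell_2^2)<(\ell_1-\ell_2)^2$;
\item[(ii)] $p$ is a multiple of $4$ and $\dK=\alpha h_K$, with any $\alpha>0$;
\item[(iii)] $p$ is even, $d_2>0$ is fixed, and $d_1=d_2+(-1)^{p/2}H^{\gamma-1}$, where
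$1<\gamma<\frac32-\frac1{2p+2}$.
\end{itemize}
Then there exist $c_0,\kappa>0$, with $\kappa=1$ in cases (i) and (ii), with the following property.
For all sufficiently small $H$ and all $\tau\le H$,
method~\eqref{method} has a nonzero solution such that
\begin{equation}\label{growth}
\Norm{U^N}_{0,\Omega}\ge\exp\big(c_0TH^{-\kappa}\big)\Norm{U^0}_{0,\Omega}.
\end{equation}
The time-continuous method has solutions with the same growth.

Moreover, choose for each such $H$ a step $\tau\le H$
for which~\eqref{method} is uniquely solvable.\footnote{On each mesh this excludes
at most finitely many steps, because the determinant of the step matrix
is a nonzero polynomial in $1/\tau$. Indeed, testing with $1$ shows that its null vectors
have zero mean, whereas normalized null vectors for $1/\tau\to0$
would accumulate at a nonzero constant.}
Then there is a function $u_0\in\mathcal C^\infty(\Omega)$, independent of $H$,
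such that the solutions with $U^0=\Ih u_0$ satisfy
\[
\limsup_{H\to0}\Norm{U^N}_{0,\Omega}=\infty .
\]
\end{theorem}
\begin{proof}
\textbf{Finding an unstable eigenvalue.}
We claim that, for small $H$, there is $\theta\in2\pi H\mathbb Z$ with
\begin{equation}\label{unstable}
|\lambda|\le1,\qquad\tfrac12\le|\phi|\le2,\qquad\Real\mu\gtrsim H^{-\kappa}.
\end{equation}
The first two properties hold for all small $\theta$.
In cases (i) and (ii), Propositions~\ref{prop:linear} and~\ref{prop:even}
give a positive lower bound for $\Real\lambda$ on a fixed interval $[\theta_0/2,\theta_0]$.
This interval meets $2\pi H\mathbb Z$ for small $H$, and the claim holds with $\kappa=1$.

In case (iii), write $d_1=d_2+(-1)^{p/2}s$.
For small $s$ we have $d_1/\ell_1<d_2/\ell_2$.
By Lemma~\ref{lem:branch} and Proposition~\ref{prop:even},
$\Real\lambda=\theta^{p+2}g(\theta,s)$, where $g$ is analytic near the origin and
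\[
g(\theta,0)=\mathcal O(\theta^p),\qquad\partial_sg(0,0)>0 .
\]
So there is $c_1>0$ such that $g(\theta,s)\ge c_1s-C\theta^p$ for small positive $s$ and $\theta$.
Set $\theta_s:=(c_1s/(2C))^{1/p}$. Then
\[
\Real\lambda\gtrsim s^{2+2/p}\qquad\forall\theta\in[\theta_s/2,\theta_s].
\]
For $s=H^{\gamma-1}$ we have $\theta_s/H\to\infty$, so this interval meets $2\pi H\mathbb Z$.
The claim follows with $\kappa:=1-(\gamma-1)(2+2/p)$,
which is positive by the assumption on $\gamma$.

\medskip\noindent\textbf{Proving~\eqref{growth}.}
Since $|\tau\mu|\le1$, the factor in~\eqref{mode} satisfies $|\Gamma|\le3$ and
\begin{equation}\label{Gamma}
|\Gamma|^2=1+\frac{2\tau\Real\mu}{|1-\tau\mu/2|^2}\ge1+\frac89\,\tau\Real\mu
\ge\exp\Big(\frac49\,\tau\Real\mu\Big).
\end{equation}
Thus~\eqref{growth} holds for the complex solution~\eqref{mode},
and hence for its real or its imaginary part.
In the time-continuous case, use $\exp(\mu t)\phi(x/H)$.

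\medskip\noindent\textbf{Proving divergence.}
Suppose that the final values are bounded for every smooth $u_0$.
The Banach--Steinhaus theorem on the Fr\'echet space $\mathcal C^\infty(\Omega)$
then gives $k$ and $C$, independent of $H$, with
$\Norm{U^N}_{0,\Omega}\le C\Norm{u_0}_{\mathcal C^k(\Omega)}$.
The nodes are at mutual distance at least a fixed multiple of $H$.
Placing a smooth bump at each node, we find $u_0$ with
$\Ih u_0=\phi(\cdot/H)$ and $\Norm{u_0}_{\mathcal C^k(\Omega)}\lesssim H^{-k}$.
This contradicts the growth of~\eqref{mode}.
\end{proof}

\begin{remark}\label{rem:sharp}
In case (iii), neighbouring parameters differ by $H^\gamma$, which is comparable to $\dK^\gamma$.
Conditions~\eqref{A1} and~\eqref{A3} hold, with $\alpha$ as small as we wish.
Every $\gamma\in(1,3/2)$ is admissible for large even $p$.
Hence Theorem~\ref{thm:stability} becomes false
if the exponent in~\eqref{A2} is replaced by any smaller number.

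In case (i), the condition for $\alpha=1/\sqrt{15}$ is $\ell_1>3\ell_2$.
For every $\alpha<1/\sqrt6$ it holds once $\ell_1/\ell_2$ is large enough.
For every fixed $\ell_1>\ell_2$ it holds once $\alpha$ is small enough.
\end{remark}

The loss of stability is not caused by periodicity or by the absence of diffusion.

\begin{corollary}\label{cor:dirichlet}
Use the meshes and parameters of Theorem~\ref{thm:instability} on $\Omega=(0,1)$,
with homogeneous Dirichlet conditions, $b=1$, $c=0$, $0<\eps\le H^2$, and $\tau\le H$.
Then~\eqref{stability} does not hold with a constant independent of $H$.
\end{corollary}
\begin{proof}
Take $\phi$ and $\mu$ as in~\eqref{unstable}, and a fixed nonzero $\chi\in\mathcal C_c^\infty(0,1)$.
Set $\Phi:=\Ih(\chi\,\phi(\cdot/H))$, so that $\Norm\Phi_{0,\Omega}$ is comparable to one.
For $\psi\in V_h$, define
\[
\mathcal R(\psi):=\sum_K\int_K\Big[(\mu\Phi+\partial_x\Phi)(\psi+\dK\partial_x\psi)
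+\eps(\partial_x\Phi-\dK\partial_x^2\Phi)\,\partial_x\psi\Big]dx .
\]
Let $\psi_i$ be the basis function at the node $x_i$.
On its support, $\Phi-\chi(x_i)\phi(\cdot/H)$ is a piecewise polynomial of size $\mathcal O(H)$.
Using~\eqref{bloch}, $|\mu|\le1/H$, and $\eps\le H^2$, we get $|\mathcal R(\psi_i)|\lesssim H$.
Hence $|\mathcal R(\psi)|\lesssim\Norm\psi_{0,\Omega}$.

On $\mathbb P_p(K)$, the operator $1+\dK\partial_x$ has the uniformly bounded inverse
$\sum_{k\le p}(-\dK\partial_x)^k$.
By the Riesz theorem, there is therefore $g$ with $\Norm g_{0,\Omega}\lesssim1$ and
\[
\mathcal R(\psi)=\sum_K\int_Kg\,(\psi+\dK\partial_x\psi)\,dx\qquad\forall\psi\in V_h .
\]
Then $U^n:=\Gamma^n\Phi$ solves~\eqref{method} with $f^n:=\Gamma^ng$.
Summing a geometric series and using~\eqref{Gamma}, we obtain
\[
\frac{\Norm{U^0}_{0,\Omega}^2+\Norm{\bar f}_{L^2(Q_T)}^2}{\Norm{U^N}_{0,\Omega}^2}
\lesssim|\Gamma|^{-2N}+\frac1{\Real\mu}\longrightarrow0\qquad\text{as }H\to0 .
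\]
So~\eqref{stability} fails for the real or the imaginary part.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For the SUPG method with parameters independent of the time step, we have shown that
\begin{itemize}
\item the method is stable, and converges in $L^\infty(L^2)$ with order $h^{p+1/2}+\tau^2$
in the convection-dominated regime, if $\dK$ is comparable to $h_K$
and~\eqref{A1}--\eqref{A3} hold;
\item the choice $\dK=\alpha h_K$ can be exponentially unstable on quasi-uniform meshes,
and can diverge for smooth data;
\item the exponent $3/2$ in~\eqref{A2} is the smallest one that works for all degrees.
\end{itemize}
Remark~\ref{rem:parameters} shows how to enforce~\eqref{A2} on any mesh.

Some finer questions are not answered here.
The analysis controls the material derivative of the discrete error
only after the local time averaging~\eqref{filter}.
We have not determined the best exponent for a fixed degree,
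nor whether linear elements with $\dK=\alpha h_K$ and $\alpha\ge1/\sqrt6$ can be unstable.
Time integrators other than Crank--Nicolson are not treated.

\end{document}
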